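\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\gen}{\operatorname{gen}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Hy}{{\mathbb H}}
\newcommand{\core}{{\mathcal C}}
\newcommand{\G}{{\widehat G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Genera indistinguishable by squares]{The genera of primitive ternary quadratic forms that are indistinguishable by squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A genus of positive definite ternary quadratic forms is indistinguishable by squares if its members represent each square equally often. We determine all such genera of primitive forms. To a primitive form representing a nonzero square we attach, by a local construction, a genus representing $1$, called its core. Exactly $192$ cores come from genera that are indistinguishable by squares: $180$ from the tables of Kim and Oh, and twelve new ones. We also show that a single form satisfies the Cooper--Lam formula if and only if it represents every square as often as its genus does on average, and that one prime suffices to test this. Finally we characterize the cores of these forms and show that there are infinitely many.
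\end{abstract}

\maketitle

\section{Introduction}

Let
$$
f(x,y,z)=ax^2+by^2+cz^2+a'yz+b'zx+c'xy
$$
be a positive definite form with integer coefficients, and let $r(n,f)$ be the number of integral solutions of $f=n$. The Minkowski--Siegel formula evaluates the weighted average $r(n,\gen(f))$ of these numbers over the genus, but it says little about one form. Following Kim and Oh \cite{ko1}, we call $\gen(f)$ \emph{indistinguishable by squares} if, for every $n$, the number $r(n^2,f')$ is independent of $f'\in\gen(f)$.

Let $df$ be the determinant of $f$ and put $N=4df\in\z$. The form $f$ is called \emph{strongly $s$-regular} if
\begin{equation}\label{CL}
r(n_1^2n_2^2,f)=r(n_1^2,f)\prod_{p\mid n_2}h_p(\ord_p n_2)
\end{equation}
whenever $n_1$ divides a power of $2N$ and $(n_2,2N)=1$, where
$$
h_p(\lambda)=\frac{p^{\lambda+1}-1}{p-1}-\Big(\frac{-N}p\Big)\frac{p^{\lambda}-1}{p-1}.
$$
For a sum of three squares this formula is due to Hurwitz. Cooper and Lam \cite{cl} conjectured it for a list of diagonal forms. Several cases were proved in \cite{gpq,hu,ye}, and the conjecture was settled in \cite{ko1}. The main theorem of \cite{ko1} says that a genus is indistinguishable by squares if and only if \emph{all} its members are strongly $s$-regular. In \cite{ko2}, Kim and Oh found the $207$ strongly $s$-regular forms that represent $1$. For the other primitive forms they proved finiteness when the least nonzero square represented is fixed (see \cite{ko3} for other ranks). They reduced the classification to what they called terminal forms, and gave an infinite family of these.

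In this article we treat all primitive forms, with no condition on the least square. First we prove the theorem of \cite{ko1} for one form at a time: $f$ is strongly $s$-regular if and only if $r(n^2,f)=r(n^2,\gen(f))$ for all $n$, and a relation at one prime is enough (Theorem \ref{single}). Next we attach to each primitive form representing a nonzero square a genus that represents $1$, its \emph{core}, and a finite set $P$ of primes. Our main result, Theorem \ref{main}, says that the genus is indistinguishable by squares exactly when the core is one of $180$ genera in the tables of \cite{ko2}, or $P\neq\emptyset$ and the core is one of the twelve genera of Table \ref{tab}. The list of $180$ rests on the computations of \cite{ko2}, while the twelve are found by hand. Finally, Theorem \ref{dyadic} gives an exact criterion for a genus to be the core of a strongly $s$-regular form. Infinitely many genera satisfy it, so no similar finite list exists for individual forms.

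We use the language of lattices. All global lattices are positive definite, with $Q(L)\subseteq\z$ and $B(x,x)=Q(x)$, and we put $N=N(L)=4dL$. We call $L$ \emph{primitive} if $Q(L)$ generates $\z$. This is the convention of \cite{ko2}; it excludes the even lattices allowed in \cite{ko1} (see Remark \ref{imprimitive}). The form $f$ above is written $[a,b,c,a',b',c']$. The symbols $c\Hy$ and $c\A$ stand for $cxy$ and $c(x^2+xy+y^2)$, and $\Delta_p$ is a nonsquare unit of $\z_p$. We put $K=\q(\sqrt{-N})$ and write $\chi$ for its quadratic character, with local components $\chi_p(a)=(a,-N)_p$. An element of $\q_p^\times$ is a \emph{norm} if it lies in $\ker\chi_p$. The symmetry with respect to $y$ is $\tau_y$, and $\theta$ is the spinor norm. For other terminology we refer to \cite{ki,om}.

\section{Representations of squares by a single ternary lattice}

Let $V$ be a positive definite ternary space over $\q$. Put $G=O^+(V)$ and $G_p=O^+(V_p)$, and let $\G$ be the restricted product of the $G_p$ over the finite primes. For a compact open subgroup $U=\prod U_p$, the finite set $X_U=G\backslash\G/U$ carries the probability measure induced by Haar measure. Let $(\ ,\ )$ be the resulting inner product on real functions. If $U$ is the stabilizer of a lattice $L$, then $g\mapsto gL$ identifies $X_U$ with the set of classes in $\gen(L)$, and the measure $w_M$ of the class of $M$ is proportional to $1/|O(M)|$.

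An odd prime $p$ is \emph{good} for $U$ if $U_p$ is the stabilizer of a unimodular lattice on $V_p$. This lattice has $p+1$ neighbours, which $U_p$ permutes transitively. Choose $\gamma_p\in G_p$ carrying it to a neighbour, and put
$$
T_pF(x)=(p+1)\int_{U_p}F(xu\gamma_p)\,du,\qquad \operatorname{vol}(U_p)=1.
$$
These operators are self-adjoint and commute. A \emph{spinor character} of $U$ (or of $L$, or of $\gen(L)$) is an idele class character $\psi$ with $\psi^2=1$ and $\psi_p(\theta(U_p))=1$ for all primes $p$. We regard it as the function $x\mapsto\prod_p\psi_p(\theta(x_p))$ on $X_U$. These functions are orthonormal, and $T_p\psi=\psi(p)(p+1)\psi$. Let $C_U$ be their orthogonal complement. The following facts are standard.

\begin{lem}\label{spectral}
Let $p$ be good for $U$.
\begin{enumerate}
\item[(i)] The eigenvalues of $T_p$ on $C_U$ have absolute value at most $2\sqrt p$.
\item[(ii)] On functions on $X_U$, the operator $T_p$ is a polynomial in the $T_q$ with $q\ne p$ good.
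\end{enumerate}
\end{lem}

\begin{proof}
The group $G$ is the multiplicative group of a definite quaternion algebra modulo its centre, and $\theta$ is the reduced norm. By \cite{jl}, $C_U$ has a basis of common eigenfunctions whose eigenvalues are those of newforms of weight two. So (i) is the Ramanujan bound \cite[8.2]{de}. By (i), Dirichlet's theorem and strong multiplicity one \cite[4.6.19]{mi}, two distinct systems of eigenvalues on $X_U$ differ at infinitely many primes. This gives (ii).
\end{proof}

For $n\ge1$ define $F_n(M)=r(n^2,M)$ on $\gen(L)$, so that $(F_n,1)=r(n^2,\gen(L))$. For $p\nmid 2N$, Eichler's relation \cite[(2.1)]{ko1} reads
\begin{equation}\label{hecke}
T_pF_n=\begin{cases}F_{pn}+\chi(p)F_n&\text{if }p\nmid n,\\ F_{pn}+pF_{n/p}&\text{if }p\mid n.\end{cases}
\end{equation}
We shall also use the following remark. If $Q(x)=Q(y)=1$ and $B(x,y)\ne-1$, then
\begin{equation}\label{rot}
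\tau_{x+y}\tau_x(x)=y,\qquad \theta(\tau_{x+y}\tau_x)=2+2B(x,y).
\end{equation}

The next lemma belongs to the theory of Kneser \cite{kn} and Schulze-Pillot \cite{sp}. We prove it in the form we need.

\begin{lem}\label{spinor}
Assume that $V=\q\otimes L$ represents $1$.
\begin{enumerate}
\item[(i)] If $\psi\neq1,\chi$ is a spinor character of $L$, then $(F_n,\psi)=0$ for all $n$.
\item[(ii)] If $\gen(L)$ represents $1$ and $\chi$ is a spinor character of $L$, then $|(F_1,\chi)|=\eta\, r(1,\gen(L))$. Here $\eta=\frac12$ if $N$ is odd and $\chi(2)=-1$, and $\eta=1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $v\in V$ with $Q(v)=1$. Its stabilizer $S=O^+(v^\perp)$ is commutative, and $\theta(S_p)=\ker\chi_p$. By Witt's theorem and unfolding,
$$
(F_n,\psi)=c\int_{S\backslash\G}\mathbf 1_{gL}(nv)\,\psi(g)\,dg
$$
with $c$ independent of $\psi$. Left translation by $s\in\widehat S$ multiplies the integral by $\psi(s)$. Hence the integral vanishes unless $\psi$ is trivial on all local norms, that is, unless $\psi\in\{1,\chi\}$. This proves (i).

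For (ii), identify $S_p\backslash G_p$ with the quadric $Q=1$ in $V_p$, and put $\epsilon_p(gv)=\chi_p(\theta(g))$. Factoring the integral shows that $(F_1,\chi)/(F_1,1)$ is the product of the mean values of $\epsilon_p$ on the sets $R_p=\{x\in L_p:Q(x)=1\}$. The means are taken for the invariant measure, which is the one defining the local density.

Let $x\in R_p$. Either $\z_px$ splits $L_p$, or $p=2$ and $x$ lies in an orthogonal summand isometric to $\Hy$ or $\A$. In both cases some symmetry $\tau$ of $L_p$ fixes $x$, and the rotation $-\tau$ sends $x$ to $-x$. Therefore $\epsilon_p$ is constant on $O(L_p)$-orbits. We may assume $\chi_p\ne1$. We show that $R_p$ is then one orbit, except when $p=2\nmid N$. Let $x,y\in R_p$ and $t=B(x,y)$.

If $p$ is odd, one of $Q(x\pm y)$ is a unit, and the corresponding symmetry sends $x$ to $\mp y$.

Let $p=2$ and $\mathfrak s(L_2)=\z_2$. Changing the sign of $y$, assume $t\not\equiv1\pmod 4$. We claim that $\tau_{x-y}\in O(L_2)$. Since $Q(x-y)=2-2t$, this is clear for even $t$. For odd $t$, write $L_2=\z_2x\perp\ell$ and $y=tx+z$, so that $Q(z)\in8\z_2$. If $B(z,\ell)=\z_2$, then $d\ell\equiv-1\pmod8$ and $\chi_2=1$. Hence $B(z,\ell)\subseteq2\z_2$, so $B(x-y,L_2)\subseteq2\z_2$, and the claim follows.

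Let $p=2$ and $\mathfrak s(L_2)=\frac12\z_2$. If $N$ is even, every $x\in R_2$ lies in a summand $\Hy$ or $\A$. The type of this summand is determined by $Q$ modulo $2$, and its complement by $N$. Since $O(\Hy)$ and $O(\A)$ are transitive on vectors of norm $1$, there is one orbit.

If $N$ is odd, the symmetries of such a summand show that all units are norms. So $\chi(2)=-1$ and $L_2\simeq\A\perp\z_2x$ with $Q(x)=1$. By \eqref{rot} applied to $\pm y$, we have $\epsilon_2(y)=\epsilon_2(x)$ if $t$ is odd and $\epsilon_2(y)=-\epsilon_2(x)$ if $t$ is even. Counting modulo $8$, these two parts of $R_2$ have densities $\frac14$ and $\frac34$. The mean is thus $\pm\frac12$.
\end{proof}

\begin{thm}\label{single}
Let $L$ be a ternary lattice, not necessarily primitive, and let $p\nmid2N$ be any one prime with $\chi(p)=-1$. The following are equivalent.
\begin{enumerate}
\item[(i)] $L$ is strongly $s$-regular.
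\item[(ii)] $r(p^2n^2,L)=(p+2)\,r(n^2,L)$ for all $n$ prime to $p$.
\item[(iii)] $r(n^2,L)=r(n^2,\gen(L))$ for all $n$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $V$ represents $1$. Pairing \eqref{hecke} with the constant function shows that $r(n^2,\gen(L))$ satisfies \eqref{CL}, so (iii) implies (i). Since $h_p(1)=p+2$, (i) implies (ii).

Assume (ii), and let $W$ be the span of the $F_n$ with $p\nmid n$. By \eqref{hecke}, (ii) says that every function in $(T_p-p-1)W$ vanishes at $L$. The space $W$ is stable under $T_q$ for $q\nmid 2Np$. By Lemma \ref{spectral}(ii) it is stable under $T_p$, so it contains every $F_n$. By Lemma \ref{spinor}(i), no spinor character other than $1$ and $\chi$ occurs in $W$. As $\chi(p)=-1$ and $2\sqrt p<p+1$, the kernel of $T_p-p-1$ on $W$ consists of constants. Since $T_p$ is self-adjoint, $F_n-(F_n,1)$ lies in $(T_p-p-1)W$. Evaluating at $L$ gives (iii).
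\end{proof}

Applying this to every class of a genus gives Theorem 3.2 of \cite{ko1}.

\section{Terminal lattices and their cores}

In this section $L$ is primitive and represents a nonzero square. For any lattice $M$ and prime $p$, define the set
$$
\rho_p(M)=\{x\in p^{-1}M: Q(x)\in\z\}.
$$
When it is a lattice, it differs from $M$ only at $p$, and
\begin{equation}\label{rho}
r(p^2n^2,gM)=r(n^2,g\rho_p(M))\qquad(g\in\G).
\end{equation}
The next lemma is the reduction of \cite[Section 2]{ko2}, where it is expressed by Watson transformations.

\begin{lem}\label{reduce}
Assume that $L_p$ does not represent $1$ and, if $p$ is odd, that $L_p\not\simeq\la\Delta_p,p,-p\ra$. Then $\rho_p(L)$ is a primitive lattice properly containing $L$. Each of the properties ``strongly $s$-regular'' and ``the genus is indistinguishable by squares'' holds for $L$ if and only if it holds for $\rho_p(L)$.
\end{lem}

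\begin{proof}
We first show that $Y=\{x\in L_p:Q(x)\in p^2\z_p\}$ is a group. For odd $p$ we have $L_p\simeq\la\Delta_p,p^a\epsilon,p^b\epsilon'\ra$ with units $\epsilon,\epsilon'$ and $1\le a\le b$, and $\la\epsilon,\epsilon'\ra$ is anisotropic if $b=1$. So $x\in Y$ exactly when $p$ divides each coordinate whose coefficient has order at most $1$.

Let $p=2$. Since $\Hy$ and $\A$ represent $1$, we have $\mathfrak s(L_2)=\z_2$, and the vectors of even norm form a sublattice $L'$. If $B(L',L')\subseteq2\z_2$, then $Q/2$ is additive modulo $2$ on $L'$, and $Y$ is its kernel. Otherwise $L_2\simeq2\Hy\perp\la\epsilon\ra$ or $2\A\perp\la\epsilon\ra$ with $\epsilon$ a unit. Of these, only $2\A\perp\la5\ra$ fails to represent $1$, and for it $Y=2L_2$.

Thus $\rho_p(L)$ is a lattice containing $L$. If it were $L$, we could divide a vector of square norm by $p$ until its norm became a $p$-adic unit, and $L_p$ would represent $1$. Finally, $r(n^2,gL)=0$ for $p\nmid n$, so the last assertion follows from \eqref{rho} and Theorem \ref{single}.
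\end{proof}

We call $L$ \emph{terminal} if, for every $p$, either $L_p$ represents $1$, or $p$ is odd and $L_p\simeq\la\Delta_p,p,-p\ra$. Each use of Lemma \ref{reduce} lowers $N$ and changes one localization. So repeated use leads from any $L$ to a uniquely determined terminal lattice. Let $P(L)$ be the set of primes at which this terminal lattice does not represent $1$.

Now let $L$ be terminal, $P=P(L)$ and $k=|P|$. For $p\in P$, choose a basis $x_1,x_2,x_3$ in which $L_p\simeq p\Hy\perp\la\Delta_p\ra$. The lattices
$$
M_p^-=L_p+\z_pp^{-1}x_1,\qquad M_p^+=L_p+\z_pp^{-1}x_2
$$
are unimodular neighbours, $\chi(p)=-1$, and
\begin{equation}\label{edge}
M_p^-\cap M_p^+=L_p,\qquad M_p^-\cup M_p^+=\{x\in p^{-1}L_p:Q(x)\in\z_p\}.
\end{equation}
For $I\subseteq P$, let $M_I$ be the lattice with localizations $M_p^+$ for $p\in I$, $M_p^-$ for $p\in P\setminus I$, and $L_p$ elsewhere. We call $(M_I)$ the \emph{cube} of $L$. Its $2^k$ members lie in one genus $\core$, which represents $1$. We call $\core$ the \emph{core} of $L$, and of every lattice that reduces to $L$.

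Conversely, let $M$ lie in a genus $\core$ representing $1$, and let $P$ be a finite set of primes $p\nmid2N(M)$ with $\chi(p)=-1$. Choose a neighbour of $M_p\simeq\Hy\perp\la\Delta_p\ra$ for each $p\in P$. This defines a cube with $M_\emptyset=M$, and $\bigcap_I M_I$ is a terminal lattice with core $\core$ and prime set $P$. The group $\G$ is transitive on these cubes. Hence terminal genera correspond bijectively to the pairs $(\core,P)$.

If $\chi$ is a spinor character of a genus, the sets $\chi=1$ and $\chi=-1$ are the two \emph{halves} of the genus. We call a genus \emph{exceptional} if it represents $1$, has $\chi$ as a spinor character, and every $F_n$ is constant on each half. By Lemma \ref{spinor}(ii), an exceptional genus is not indistinguishable by squares.

\begin{prop}\label{cube}
Let $L$ be terminal, with core $\core$ and cube $(M_I)_{I\subseteq P}$.
\begin{enumerate}
\item[(i)] $L$ is strongly $s$-regular if and only if
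\begin{equation}\label{mean}
2^{-k}\sum_{I\subseteq P}r(n^2,M_I)=r(n^2,\core)\quad\text{for all }n.
\end{equation}
\item[(ii)] If $P\ne\emptyset$, then $\gen(L)$ is indistinguishable by squares if and only if $\core$ is indistinguishable by squares or exceptional.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{edge}, $\mathbf 1_{L_p}+\mathbf 1_{p^{-1}L_p}=\mathbf 1_{M_p^-}+\mathbf 1_{M_p^+}$ on vectors of integral norm. Put $q=\prod_{p\in P}p$. Multiplying over $p\in P$ gives
\begin{equation}\label{sum}
\sum_{t\mid q}r(t^2n^2,gL)=\sum_I r(n^2,gM_I)\qquad(g\in\G).
\end{equation}
(For $L=\la2,q,q\ra$ with $q\equiv5\pmod 8$ prime, this identity is in \cite{ko2}.) Subtract from the case $g=1$ the average over $g$. With $a(n)=r(n^2,L)-r(n^2,\gen(L))$, we find that \eqref{mean} is equivalent to $\sum_{t\mid q}a(tn)=0$ for all $n$. Since $a(n)=0$ when $q\nmid n$, induction shows that this holds if and only if $a=0$. Now (i) follows from Theorem \ref{single}.

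Consequently $\gen(L)$ is indistinguishable by squares if and only if every cube belonging to $(\core,P)$ satisfies \eqref{mean}. Suppose this is so. Fix $M_\emptyset$ and average over the choices of neighbours. We find that
$$
\prod_{p\in P}\Big(1+\frac{T_p}{p+1}\Big)F_n
$$
is constant on $\core$. By Lemma \ref{spectral}(i) this operator is injective on $C_U$, so $F_n$ is a combination of spinor characters. By Lemma \ref{spinor}(i) only $1$ and $\chi$ can occur, so $\core$ is indistinguishable by squares or exceptional. The converse holds because, when $\chi$ is a spinor character, $\chi(M_I)=(-1)^{|I|}\chi(M_\emptyset)$ has sum zero over every cube.
\end{proof}

\section{Genera that are indistinguishable by squares}

The main task of this section is to prove the following.

\begin{prop}\label{twelve}
The exceptional genera are the genera of the twelve lattices $E_1,\dots,E_{12}$ in Table \ref{tab}.
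\end{prop}

\begin{table}[ht]
\caption{The exceptional genera}\label{tab}
\centering
\begin{tabular}{rlrcll}
\hline
$i$&$E_i$&$N$&$F_1$ on the halves&$\rho_2(E_i)$&$\rho_3(E_i)$\\ \hline
1&$\la1\ra\perp3\A$&27&6, 2&&$\la1\ra\perp\A$\\
2&$\A\perp\la36\ra$&108&6, 0&$\A\perp\la9\ra$&$\A\perp\la4\ra$\\
3&$[1,3,10,3,1,0]$&108&2, 0&&$[1,2,2,1,1,1]$\\
4&$\la1,3,36\ra$&432&2, 0&$\A\perp\la9\ra$&$\la1,3,4\ra$\\
5&$\la1\ra\perp12\A$&432&2, 0&$E_1$&$\la1\ra\perp4\A$\\
6&$\la1,12,36\ra$&1728&2, 0&$\la1,3,9\ra$&$\la1,4,12\ra$\\
7&$\la1\ra\perp48\A$&6912&2, 0&$E_5$&$\la1\ra\perp16\A$\\
8&$\la1,1,16\ra$&64&4, 0&$\la1,1,4\ra$&\\
9&$\la1,4,16\ra$&256&2, 0&$\la1,1,4\ra$&\\
10&$\la1,16,16\ra$&1024&2, 0&$\la1,4,4\ra$&\\
11&$\la1,2,64\ra$&512&2, 0&$\la1,2,16\ra$&\\
12&$\la1,8,64\ra$&2048&2, 0&$\la1,2,16\ra$&\\ \hline
\end{tabular}
\end{table}

Let $M$ be a lattice whose genus represents $1$. Let $D$, $h_K$ and $u_K$ be the discriminant, the class number and the number of units of $K$, and write $N=|D|m^2$ with $m>0$ rational. Let $\alpha_p$ be the local density of $1$ for $M$. It equals $p$ times the proportion of vectors with $Q(x)\equiv1\pmod p$ if $p$ is odd, and $8$ times the proportion with $Q(x)\equiv1\pmod 8$ if $p=2$. Siegel's formula is $r(1,\gen(M))=4\pi N^{-1/2}\prod_p\alpha_p$. Extracting the factor $L(1,\chi)/\zeta(2)$ and using the class number formula, we obtain
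\begin{equation}\label{siegel}
r(1,\gen(M))=\frac{48h_K}{u_K}\prod_pc_p,\qquad c_p=\alpha_p\,|Dm|_p\,\frac{1-\chi(p)p^{-1}}{1-p^{-2}}.
\end{equation}
Here $c_p=1$ for $p\nmid 2N$. Put $c'=\prod_{p\nmid2D}c_p$.

In the next three lemmas we also assume that $\chi$ is a spinor character of $M$. Since $M_p$ has a symmetry with respect to a vector of norm $1$, for every anisotropic $y\in M_p$ we have
\begin{equation}\label{norm}
2B(y,M_p)\subseteq Q(y)\z_p\quad\Longrightarrow\quad Q(y)\text{ is a norm}.
\end{equation}
In particular, all coefficients in a diagonalization of $M_p$ are norms.

\begin{lem}\label{odd}
If an odd prime $p$ divides $D$, then
$$
M_p\simeq\la1,p^{2i},|D|p^{2j}\ra\quad\text{and}\quad c_p=\frac{2p^{1-i-j}}{p^2-1}
$$
for some $i\ge1$, $j\ge0$. Moreover $c'\le1$, with equality only if every odd prime factor of $N$ divides $D$. If $D=-3$ and $c'<1$, then $c'\le\frac3{10}$. If $D=-4$, then $c'\ne\frac12$.
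\end{lem}

\begin{proof}
For odd $p\mid N$, write $M_p\simeq\la1,p^a\epsilon,p^b\epsilon'\ra$ with units $\epsilon,\epsilon'$ and $a\le b$. Then $\alpha_p=1\pm p^{-1}$ if $a=0$, and $\alpha_p=2$ if $a>0$.

If $p\mid D$, the norms form the square classes of $1$ and $|D|$. A binary unimodular component represents $\Delta_p$, so \eqref{norm} forces $a>0$. As $a+b$ is odd, the first assertion follows.

If $p\nmid D$, then $a+b$ is even and $c_p=\alpha_pp^{1-(a+b)/2}/(p+\chi(p))$. For $\chi(p)=1$ this gives $c_p\le2/(p+1)$. For $\chi(p)=-1$, both $a$ and $b$ are even by \eqref{norm}, and $c_p\le(p+1)/(p^2-p)$. If $\chi(3)=-1$, then more precisely $c_3=\frac23$ or $c_3\le\frac13$. The remaining assertions follow, since $\chi(5)=-1$ for $D=-3$ and $\chi(3)=-1$ for $D=-4$.
\end{proof}

\begin{lem}\label{ramified}
Assume that $D$ is even.
\begin{enumerate}
\item[(i)] If $8\nmid D$, then $c_2\le\frac16$. If $D=-4$ and $c_2\ge\frac1{12}$, then either $M_2\simeq\la1,1,16\ra$ and $c_2=\frac16$, or $M_2$ is one of $\la1,1,64\ra$, $\la1,4,16\ra$, $\la1,16,16\ra$ and $c_2=\frac1{12}$.
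\item[(ii)] If $8\mid D$, then $c_2\le\frac1{24}$. For $D=-8$, equality holds exactly when $M_2\simeq\la1,2,64\ra$ or $\la1,8,64\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
Some unit is not a norm, so by \eqref{norm} $M_2$ has no summand $\Hy$ or $\A$. Thus $M_2\simeq\la1\ra\perp\ell$. As $2$ ramifies in $K$, the lattice $\ell$ is not a multiple of $\Hy$ or $\A$. Hence $M_2\simeq\la1,a,b\ra$, with $s=\ord_2a\le t=\ord_2b$.

(i) Here $s+t$ is even and $c_2=\frac13\alpha_22^{-(s+t)/2}$. A unit is a norm exactly when it is $1$ modulo $4$. Condition \eqref{norm} fails for one of the indicated vectors in each of the following cases:
$$
\begin{array}{c|ccccc}
(s,t)&(0,0)&(0,2)&s=1&(2,2)&s=3\\ \hline
y&(1,1,1)&(1,1,0),\ (1,1,1)&(1,1,0)&(2,1,1)&(4,1,0)
\end{array}
$$
There remain $s\in\{0,2\}$ with $t\ge4$, where $\alpha_2=2$, and $s\ge4$, where $\alpha_2=4$. So $c_2=\frac16$ for $(s,t)=(0,4)$, $c_2=\frac1{12}$ for $(0,6)$, $(2,4)$, $(4,4)$, and $c_2\le\frac1{24}$ otherwise.

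If $D=-4$, then $ab$ is a square and $2^{-s}a\equiv1,5\pmod8$. For $s=0$ the vector $(1,1,0)$ excludes the residue $5$. For the other two pairs, use $\la20,80\ra\simeq\la4,16\ra$ and $\la80,80\ra\simeq\la16,16\ra$.

(ii) Here $s+t$ is odd, $c_2=\frac16\alpha_22^{-(s+t-1)/2}$, and $5$ is not a norm. Let $v$ be the first basis vector, and let $z$ be the one among the other two for which $\ord_2Q(z)$ is even. If this order is $0$, $2$ or $4$, then \eqref{norm} fails for $v+2z$, $v+z$ or $8v+z$, respectively. So the order is at least $6$.

If $s=1$, then $t\ge6$ and $\alpha_2=2$. Otherwise $s\geq3$, $s+t\ge9$ and $\alpha_2=4$. Hence $c_2\le\frac1{24}$, with equality for $(s,t)=(1,6)$ and $(3,6)$. If $D=-8$, then $2ab$ is a square and the norms are the elements with unit part $1$ or $3$ modulo $8$. The vectors $(1,1,0)$ for $s=1$ and $(4,1,0)$ for $s=3$ exclude $2^{-s}a\equiv3\pmod8$.
\end{proof}

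\begin{lem}\label{unramified}
Assume that $D$ is odd.
\begin{enumerate}
\item[(i)] If $\chi(2)=1$, then $c_2\le1$, with equality exactly when $N$ is odd.
\item[(ii)] If $\chi(2)=-1$ and $c_2\ge\frac12$, then either $M_2$ is $\A\perp\la1\ra$, $\A\perp\la4\ra$ or $\A\perp\la16\ra$, with $c_2=2,\frac32,\frac34$ respectively, or $c_2=\frac12$ and $M_2$ is one of
$$
\Hy\perp\la20\ra,\quad\la1,3,4\ra,\quad\la1\ra\perp4\A,\quad\la1,4,12\ra,\quad\la1\ra\perp16\A.
$$
\end{enumerate}
\end{lem}

\begin{proof}
Write $\ord_2N=2e$, so that $c_2=2^{1-e}\alpha_2/(2+\chi(2))$. First let $\mathfrak s(M_2)=\frac12\z_2$. If $e=0$, then $\alpha_2=\frac32$ or $1$ according as $\chi(2)=1$ or $-1$. If $e>0$, then $\alpha_2=\frac12$ or $\frac32$ according as the binary component is $\Hy$ or $\A$. This gives the assertions in this case.

Now let $\mathfrak s(M_2)=\z_2$. Then $M_2\simeq\la1\ra\perp\ell$, $e\ge1$ and $\alpha_2\le4$. Suppose that $\chi(2)=1$. If $e=1$, then $M_2\simeq\la1,1,-1\ra$ and $\alpha_2=2$. So $c_2\le\frac23$ for every $e\ge1$.

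Suppose that $\chi(2)=-1$, so that the norms are the elements of even order. If $\ell$ is not diagonalizable, then $\ell\simeq2^e\A$, and $e$ is even by \eqref{norm}. Here $\alpha_2=1$ for $e=2$ and $\alpha_2=4$ for $e\ge4$. So $c_2=\frac12$ for $e=2,4$, and $c_2$ is smaller otherwise.

Finally let $\ell\simeq\la a,b\ra$, with even orders $s\le t$, so that $e=1+(s+t)/2$ and $3ab$ is a square. If $s=0$, condition \eqref{norm} for $(1,1,0)$ and $(1,0,1)$ forces $a\equiv3\pmod4$ and $t\ge2$; then $\alpha_2=1$. If $s=2$, then $\alpha_2=2$. In both cases $c_2=2^{-t/2}$, and for $t=2$ we use $\la7,20\ra\simeq\la3,4\ra$ and $\la20,28\ra\simeq\la4,12\ra$. If $s\ge4$, then $c_2\le\frac14$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{twelve}]
Suppose that $\gen(M)$ is exceptional. Each $r(n^2,\gen(M))$ is the mean of two even integers, hence an integer. In particular $r=r(1,\gen(M))$ is a positive integer. By Lemma \ref{spinor}(ii), the two values of $F_1$ are $(1\pm\eta)r$.

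For $|D|>4$, Dirichlet's formula gives
$$
h_K=\frac1{2-\chi(2)}\sum_{0<a<|D|/2}\chi(a)\le\frac{\varphi(|D|)}{4-2\chi(2)}.
$$
Together with \eqref{siegel} and the three lemmas, this yields
\begin{equation}\label{bound}
1\le r\le24h_Kc_2\prod_{p\mid D,\ p>2}\frac2{p^2-1}\le\kappa\prod_{p\mid D,\ p>2}\frac2{p+1},
\end{equation}
where $\kappa=12,8,2,1$ for $D\equiv1,5,4,0\pmod8$, respectively. Hence $|D|$ is one of $3,4,7,8,11,15,23$. For $|D|=11$ and $23$ we have $h_K=1$ and $3$, and the third term of \eqref{bound} is at most $\frac45$ and $\frac3{11}$. So five fields remain. Note that $M_p$ is determined by $N$ when $p\nmid N$.

\emph{Case $D=-7,-15$.} By \eqref{siegel} we have $r\le1$. Equality forces $N=|D|^3$ and $M_p\simeq\la1,p^2,|D|\ra$ for $p\mid D$. Put $\beta(x,y)=x^2+xy+\frac{1-D}4y^2$. The genus then contains
$$
\beta(x,y)+D^2z^2\quad\text{and}\quad x^2+|D|\beta(y,z).
$$
Both forms represent $1$, so they lie in the same half because $\eta=1$. But they represent $4$ in six and two ways, a contradiction.

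\emph{Case $D=-4$.} Here $r=12c_2c'$. By Lemmas \ref{odd} and \ref{ramified}, $c'=1$ and the genus is that of $E_8$, $E_9$, $E_{10}$ or $\la1,1,64\ra$. The last lattice has $r=1$ but represents $1$ four times, so it is excluded.

\emph{Case $D=-8$.} Here $r=24c_2c'\le1$, and equality gives $E_{11}$ and $E_{12}$.

\emph{Case $D=-3$.} Here $r=2\cdot3^{1-i-j}c_2c'$, with $i,j$ as in Lemma \ref{odd}. If $N$ is odd, then $c_2=2$ and $\eta=\frac12$. So $r/2$ is even, whence $r=4$, $i+j=1$ and $c'=1$. This is the genus of $E_1$.

If $N$ is even, then $c_2\le\frac32$, so $c'\ge\frac13$ and therefore $c'=1$. If $i+j=1$, then $2c_2$ is a positive integer, and Lemma \ref{unramified} gives the genera of $E_2,\dots,E_7$. Otherwise $i+j=2$ and $M_2\simeq\A\perp\la4\ra$. Then $\rho_2(M)$ is a lattice with localization $\A\perp\la1\ra$ at $2$. By \eqref{rho} and \eqref{siegel},
$$
r(4,\gen(M))=r(1,\gen(\rho_2(M)))=\tfrac43,
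$$
which is not an integer. This proves that there are no other exceptional genera.

Conversely, let $M=E_i$. We first check that $\chi$ is a spinor character. Only the primes $p\mid2N$ need attention. Let $v$ be the first basis vector, $g\in O^+(M_p)$ and $t=B(v,gv)$. The space $v^\perp$ represents $1$, so a rotation of trivial spinor norm sends $v$ to $-v$. By \eqref{rot} and $\theta(S_p)=\ker\chi_p$, it suffices to show that one of $2\pm2t$ is a nonzero norm.
\begin{itemize}
\item If $i\le7$ and $p=3$, then $t\equiv\pm1\pmod3$, so one of $2\pm2t$ is a square unit.
\item If $i\le7$ and $p=2$, then $t\in\frac12\z_2\setminus2\z_2$. For $i\ge2$ this follows from $Q(gv)\equiv1\pmod4$. For $i=1$ it follows from $B(gv,M_2)=\z_2$, which forces the component of $gv$ in $3\A$ to be divisible by $2$. So one of $2\pm2t$ has order $0$ or $2$.
\item If $8\le i\le10$, then $t^2+y^2\equiv1\pmod{16}$ for some $y\in\z_2$. So one of $2\pm2t$ is $4$ modulo $16$ or $2$ modulo $8$.
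\item If $i=11,12$, then $t^2+2y^2\equiv1\pmod{64}$ for some $y\in\z_2$. So $t\equiv\pm1,\pm5\pmod{16}$, and one of $2\pm2t$ is $4$ or $12$ modulo $32$.
\end{itemize}
Thus $\chi$ is a spinor character. By \eqref{siegel} and Lemma \ref{spinor}(ii), the \emph{means} of $F_1$ on the halves are the numbers in Table \ref{tab}.

The genera of $E_1$ and $E_3$ have class number two \cite{bi}, the other classes being $\A\perp\la9\ra$ and $[3,4,4,4,3,3]$. Each half is then one class, so these genera are exceptional.

Let $i\ne1,3$, and let $M'\in\gen(E_i)$. The vectors of norm $1$ in $M'$ form a simply laced root system. If there are more than two, then $M'$ contains $\la1,1\ra$ or $\A$. Now $\la1,1\ra$ is excluded at $3$ for $i\le7$ and at $2$ for $i\ge9$, and $\A$ is excluded at $2$ for $i\ge4$. Hence $r(1,M')\le6$ for $i=2$, $r(1,M')\le4$ for $i=8$ (as $M'\not\simeq\la1,1,1\ra$), and $r(1,M')\le2$ otherwise. The two means are this upper bound and $0$. Therefore $F_1$ is constant on each half. By \eqref{hecke}, so is $F_n$ for $(n,2N)=1$.

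For each $p\mid2N$, the set $\rho_p(E_i)$ is the lattice shown in Table \ref{tab}. It has class number one (see Tables 1 and 2 of \cite{ko2}), or it lies in $\gen(E_j)$ with $j<i$. By \eqref{rho} and induction on $i$, every $F_{pn}$ is a combination of $1$ and $\chi$. So $\gen(E_i)$ is exceptional.
\end{proof}

For $E_8,E_9,E_{10}$ and $E_{12}$, the converse part also follows from the formulas of Ju, Kim and Oh \cite{jko}.

By \cite[Section 3]{ko2}, exactly $207$ strongly $s$-regular ternary lattices represent $1$. According to Tables 1 and 2 there, $159$ of them have class number one and $42$ make up $21$ genera of class number two. The other six have class number three and distinct discriminants. By Theorem \ref{single}, the genera that represent $1$ and are indistinguishable by squares are these $159+21=180$ genera. We denote this set by $\mathcal K$.

\begin{thm}\label{main}
Let $L$ be a primitive ternary lattice that represents a nonzero square. Then $\gen(L)$ is indistinguishable by squares if and only if one of the following holds.
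\begin{enumerate}
\item[(i)] The core of $L$ is one of the $180$ genera in $\mathcal K$.
\item[(ii)] The core of $L$ is one of $\gen(E_1),\dots,\gen(E_{12})$, and $P(L)\neq\emptyset$.
\end{enumerate}
Each of these $192$ genera is the core of infinitely many terminal genera that are indistinguishable by squares.
\end{thm}

\begin{proof}
By Lemma \ref{reduce} we may assume that $L$ is terminal. If $P(L)=\emptyset$, then $\gen(L)$ is its own core, and the condition is (i). If $P(L)\ne\emptyset$, apply Propositions \ref{cube}(ii) and \ref{twelve}. For the last assertion, recall that $P$ may be any finite set of odd primes that are inert in $K$ and do not divide the discriminant of the core.
\end{proof}

A lattice and its core lie on the same space. So only finitely many rational quadratic spaces that represent $1$ carry a primitive genus that is indistinguishable by squares.

\begin{exam}
The sublattice of $E_8$ defined by $x+y+z\equiv0\pmod3$ is $L=[2,5,17,4,2,2]$. It is terminal, with core $\gen(E_8)$ and $P(L)=\{3\}$. Put $\lambda_p=\ord_pn$. Solving \eqref{sum}, we obtain for every $L'\in\gen(L)$
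$$
r(n^2,L')=2\min(\lambda_2+1,3)\,(3^{\lambda_3}-1)\prod_{p>3}h_p(\lambda_p).
$$
The lattice $E_8$ itself is not strongly $s$-regular. By \eqref{hecke} it nevertheless satisfies $r(p^2n^2,E_8)=h_p(1)r(n^2,E_8)$ for all primes $p\equiv1\pmod4$ and all $n$ prime to $p$. So a split prime cannot serve as the test prime in Theorem \ref{single}.
\end{exam}

\begin{rmk}\label{imprimitive}
We do not classify imprimitive genera. In full generality that is a problem of another kind. The genus of $f=\la1,2,32\ra$ has one further class $f'=[2,4,9,4,0,0]$, and $\rho_2$ takes both to $\la1,2,8\ra$. Let $t$ be odd and squarefree. By the Hecke relations, $\gen(tf)$ is indistinguishable by squares exactly when $r(t,f)=r(t,f')$. By Tunnell's theorem \cite{tu}, this says that the $L$-function of $y^2=x^3-t^2x$ vanishes at $1$.
\end{rmk}

\section{Cores of strongly $s$-regular lattices}

Let $\core$ be a genus that represents $1$. Let $\Psi$ be its group of spinor characters and $\Sigma=\operatorname{Hom}(\Psi,\{\pm1\})$. Evaluation at a lattice $M\in\core$, or at a prime $p\nmid2N$, defines an element $\sigma(M)$, or $\sigma(p)$, of $\Sigma$. We call $\sigma\in\Sigma$ \emph{admissible} if $\chi\notin\Psi$ or $\sigma(\chi)=-1$. By Dirichlet's theorem, an admissible element equals $\sigma(p)$ for infinitely many $p$ with $\chi(p)=-1$.

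The next lemma says that the classes at the vertices of a cube can be prescribed. For $k=1$ it is a form of the class linkage theorem of \cite{hjs}. Its proof uses the equidistribution of neighbours with level structure, for which see also \cite{ch}.

\begin{lem}\label{link}
Let $\sigma_1,\dots,\sigma_k$ be admissible. There are distinct, arbitrarily large primes $p_1,\dots,p_k$ with $\chi(p_i)=-1$, and a cube $(M_I)_{I\subseteq\{1,\dots,k\}}$ in $\core$ for these primes, with the following property. If lattices $M'_I\in\core$ satisfy
$$
\sigma(M'_I)=\sigma(M'_\emptyset)\prod_{i\in I}\sigma_i\quad\text{for all }I,
$$
then there is $g\in\G$ with $gM_I\simeq M'_I$ for all $I$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. Suppose that a cube has been found for $\sigma_1,\dots,\sigma_{k-1}$, and let $U$ be the common stabilizer of its members. For $p=p_i$, in the basis used for \eqref{edge}, $U_p$ contains the rotation $x_1\mapsto ux_1$, $x_2\mapsto u^{-1}x_2$, $x_3\mapsto x_3$ for every unit $u$. Its spinor norm is $u$. Hence $U$ has the same group $\Psi$ of spinor characters as $\core$.

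For $y\in X_U$, let $\delta_y$ be its indicator function and $w_y>0$ its measure. By Lemma \ref{spectral}(i),
$$
T_p\delta_y(x)=(p+1)w_y\sum_{\psi\in\Psi}\psi(p)\psi(x)\psi(y)+O_U(\sqrt p).
$$
Choose a large $p=p_k$ with $\sigma(p)=\sigma_k$ and $\chi(p)=-1$. Then $T_p\delta_y(x)>0$ for all $x,y\in X_U$ such that $\psi(x)\psi(y)=\sigma_k(\psi)$ for every $\psi\in\Psi$. Put $M_{I\cup\{k\}}=\gamma_pM_I$ for $I\subseteq\{1,\dots,k-1\}$.

Given $(M'_I)$, the induction hypothesis provides $x,y\in\G$ with $xM_I\simeq M'_I$ and $yM_I\simeq M'_{I\cup\{k\}}$ for all these $I$. Then $T_p\delta_y(x)>0$, so $xu\gamma_p\in GyU$ for some $u\in U_p$. The element $g=xu$ has the required property.
\end{proof}

\begin{thm}\label{dyadic}
A genus $\core$ representing $1$ is the core of a strongly $s$-regular lattice if and only if there are nonnegative numbers $a_M\in\z[\frac12]$, indexed by the classes of $\core$ and with sum $1$, such that
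\begin{enumerate}
\item[(i)] $\sum_Ma_M\,r(n^2,M)=r(n^2,\core)$ for all $n$;
\item[(ii)] $\sum_Ma_M\psi(M)\in\{0,1,-1\}$ for all $\psi\in\Psi$.
\end{enumerate}
In that case $\core$ is the core of infinitely many terminal strongly $s$-regular lattices.
\end{thm}

\begin{proof}
Let $L$ be strongly $s$-regular with core $\core$. We may take $L$ terminal. Let $a_M$ be the proportion of members of its cube that are isometric to $M$. Then (i) is \eqref{mean}, and the sum in (ii) is $\psi(M_\emptyset)\prod_{p\in P}\frac{1+\psi(p)}2$.

Conversely, let the $a_M$ be given. The $\psi$ for which the sum in (ii) is $\pm1$ are those that are constant on the support of $a$. They form a subgroup; let $\Sigma_0\subseteq\Sigma$ be its annihilator. By (ii) and Fourier inversion, the image of the measure $a$ under $\sigma$ is uniform on a coset $\sigma_0\Sigma_0$.

Suppose that $\chi\in\Psi$. The span of the $F_n$ is stable under all $T_p$, and $(F_1,\chi)\ne0$ by Lemma \ref{spinor}(ii). Projecting to the common eigenspace $\mathbb R\chi$, we see that this span contains $\chi$. So (i) gives $\sum a_M\chi(M)=(\chi,1)=0$, and $\Sigma_0$ contains an admissible element. It follows that, whether or not $\chi\in\Psi$, the group $\Sigma_0$ is generated by admissible elements $\sigma_1,\dots,\sigma_k$. Allowing repetitions, we may assume that $k\ge1$ and that all $2^ka_M$ are integers.

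Every fibre of the map $I\mapsto\sigma_0\prod_{i\in I}\sigma_i$ has $2^k/|\Sigma_0|$ elements. This is also the sum of $2^ka_M$ over the classes $M$ with a given value $\sigma(M)\in\sigma_0\Sigma_0$. Hence we can choose $M'_I$ with $\sigma(M'_I)=\sigma_0\prod_{i\in I}\sigma_i$ so that each class $M$ is used exactly $2^ka_M$ times. Lemma \ref{link} gives a cube with these classes. By (i) and Proposition \ref{cube}(i), its intersection is a terminal strongly $s$-regular lattice. As the primes can be arbitrarily large, there are infinitely many.
\end{proof}

\begin{cor}\label{mersenne}
Let $\core$ be a genus that represents $1$ and is isotropic at every odd prime. Assume that the odd part of $N$ is a product, possibly empty, of distinct Mersenne primes. Then $\core$ is the core of infinitely many terminal strongly $s$-regular lattices.
\end{cor}

\begin{proof}
The weights $a_M=w_M$ satisfy (i) and (ii) of Theorem \ref{dyadic}, so it suffices to show that they lie in $\z[\frac12]$. The quaternion algebra of $V$ is $(-1,-1)_\q$. In the stabilizer of a lattice of $\core$, choose $U=\prod U_p$ as follows: $U_2$ is an open pro-$2$ subgroup, $U_p$ is an Iwahori subgroup for odd $p\mid N$, and $U_p$ is the full stabilizer otherwise. Choose $U'\supseteq U$ with $U'_2=G_2$ and $U'_p\simeq \mathrm{PGL}_2(\z_p)$ for odd $p$.

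The compact group $G_2$ has a pro-$2$ subgroup of index $6$, and an Iwahori subgroup has index $p+1$. So $[U':U]$ is $3$ times a power of $2$. The Hurwitz order has class number one, so $\G=GU'$, and $\Gamma=G\cap U'$ has order $24$. Thus $X_U=\Gamma\backslash U'/U$. The stabilizers in $\Gamma$ of points of $U'/U$ embed in conjugates of $U_2$, so they are $2$-groups. Every orbit therefore has length divisible by $3$, and every point of $X_U$ has measure in $\z[\frac12]$. Each $w_M$ is a sum of such measures.
\end{proof}

\begin{rmk}
Corollary \ref{mersenne} applies to the genus of $\la1,1,2^e\ra$ for every $e\ge0$. So strongly $s$-regular lattices have infinitely many cores, in contrast with Theorem \ref{main}. Only finitely many cores occur when $k=|P(L)|$ is bounded. Indeed, \eqref{mean} gives $r(1,\core)\ge2^{1-k}$, while Siegel's formula gives $r(1,\core)=O_\varepsilon(N^{-1/2+\varepsilon})$.

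The corollary also applies to the genus of $[1,1,\frac{2q+1}3,1,1,1]$, which has $N=2q$, for every Mersenne prime $q\ge7$. We do not know whether the primitive strongly $s$-regular lattices representing a nonzero square lie on finitely many rational spaces. If they do, there are only finitely many Mersenne primes.
\end{rmk}

\end{document}
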